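\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\E{\mathbb{E}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\N{\mathbb{N}}
\def\F{\mathsf{F}}\def\cC{\mathcal{C}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Minimal densities determine continuous models]{Minimal densities of linear configurations determine continuous models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 22E25, 43A85}
\keywords{Linear forms, minimal densities, filtered nilmanifolds, balanced maps}

\begin{abstract}
Let $m_\Psi(\alpha,X)$ be the infimum of the averages, across a system of linear forms $\Psi$, of the $[0,1]$-valued functions of mean $\alpha$ on $X$. For complexity at most 2, Candela and Szegedy expressed $\lim_p m_\Psi(\alpha,\Z_p)$ in this form on a filtered 2-torus, using a relation of modelling between filtered nilmanifolds. We prove that the minimal densities determine this relation: $X$ models $Y$ if and only if $m_\Psi(\alpha,X)\le m_\Psi(\alpha,Y)$ for all translation-invariant $\Psi$, at any one density $\alpha\in(0,1)$. We then find, for every complexity $s$, all the filtered nilmanifolds that give the correct limits for translation-invariant systems, and we show that a single system rules out all the others. In particular the circle fails in complexity 2, which answers a question of Candela and Szegedy, and every torus fails in complexity 3. The limit formula extends to flag systems. We show that it is false, on every filtered nilmanifold, for a certain non-flag system of complexity 2.
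\end{abstract}
\maketitle

\section{Introduction}

\noindent How few arithmetic progressions, or other linear configurations, can a subset of $\Z_p$ of given density contain? For a system $\Psi=(\psi_1,\dots,\psi_t)$ of non-zero linear forms $\Z^D\to\Z$ and a prime $p$, write
\[
S_\Psi(f:\Z_p)=\E_{n\in\Z_p^D}\prod_{i=1}^t f(\psi_i(n)),\qquad
m_\Psi(\alpha,\Z_p)=\inf_{0\le f\le1,\ \E f\ge\alpha}S_\Psi(f:\Z_p).
\]
Croot \cite{Croot} proved that $m_\Psi(\alpha,\Z_p)$ converges as $p\to\infty$ in the case of 3-term progressions, and Sisask \cite{Sisask} identified the limit with the corresponding infimum on the circle $\T=\R/\Z$. Candela and Sisask \cite{CSis} obtained convergence for longer progressions and more general systems. Here we determine the spaces on which such limits can be computed.

Let us fix some terminology; more background is in Appendix \ref{App}. The system $\Psi$ has \emph{complexity at most $s$} if $\psi_1^{s+1},\dots,\psi_t^{s+1}$ are linearly independent (see \cite{GTarith,Altman} for the equivalence with control by the $U^{s+1}$ norm). It is \emph{invariant} if $\Psi(\R^D)$ contains $(1,\dots,1)$. It is a \emph{flag system} if the spaces $\operatorname{span}_\R\{(\psi_1(n)^i,\dots,\psi_t(n)^i):n\in\Z^D\}$, $i\ge1$, form an increasing chain. Invariant systems are flag systems.

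On a filtered nilmanifold $X$ we define $S_\Psi(f:X)$, as in \cite{CS}, by integrating $f^{\otimes t}$ over the Leibman nilmanifold $X^\Psi\subseteq X^t$, and we let $m_\Psi(\alpha,X)$ be the corresponding infimum. Let $\T_{(j)}$ be the circle with the maximal filtration of degree $j$. The closest earlier result is \cite[Theorem 1.5]{CS}.

\begin{theorem}[Candela--Szegedy]\label{thm:CS}
Let $X=\T_{(1)}\times\T_{(2)}$. For all flag systems $\Psi$ of complexity at most $2$ and all $\alpha\in[0,1]$,
\begin{equation}\label{eq:lim}
\lim_{p\to\infty}m_\Psi(\alpha,\Z_p)=m_\Psi(\alpha,X).
\end{equation}
\end{theorem}

\noindent The flag hypothesis does not appear in \cite{CS}. The counting lemma on which the proof depends was later found to require it; see \cite{GTarith,Altman}.

Theorem \ref{thm:CS} is proved by means of \emph{modelling}. Roughly, $X$ models $Y$ if there are polynomial maps $X\to Y$ under which each $X^\Psi$ becomes equidistributed in $Y^\Psi$. This implies $m_\Psi(\alpha,X)\le m_\Psi(\alpha,Y)$. Candela and Szegedy also gave examples where modelling fails. Those examples leave the minimal densities undecided, because the functions that cannot be transferred might never be extremal. Indeed they ask in \cite[Remark 2.6]{CS} for a system of complexity 2 for which \eqref{eq:lim} fails on $\T_{(1)}$. Our main result says that every failure of modelling is detected by a minimal density.

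\begin{theorem}\label{thm:main}
Let $X,Y$ be filtered nilmanifolds, with $Y$ of degree at most $s$, and let $\alpha\in(0,1)$. Then $X$ models $Y$ if and only if $m_\Psi(\alpha,X)\le m_\Psi(\alpha,Y)$ for every invariant system $\Psi$ of complexity at most $s$.
\end{theorem}

A uniform version of this theorem allows us to find all the solutions $X$ of \eqref{eq:lim}. Take the free real Lie algebra on $x_1,\dots,x_s$, grade it by $\deg x_i=i$, and divide by the terms of degree greater than $s$. Let $\mathfrak f$ be the result, filtered by the spans $\mathfrak f_i$ of the terms of degree at least $i$. We denote by $\F_s$ the quotient of $\exp\mathfrak f$ by the lattice generated by the elements $\exp x_i$. A \emph{homomorphism} $G/\Gamma\to H/\Lambda$ of filtered nilmanifolds is given by a continuous homomorphism $\rho:G\to H$ with $\rho(\Gamma)\subseteq\Lambda$ and $\rho(G_i)\subseteq H_i$ for all $i$. If $\rho(G_i)=H_i$ for all $i$, we call $H/\Lambda$ a \emph{factor} of $G/\Gamma$.

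\begin{theorem}\label{thm:class}
For every $s\ge1$ and $\epsilon\in(0,1/2)$ there is an invariant system $\Psi_{s,\epsilon}$ of complexity at most $s$ such that the following holds for every filtered nilmanifold $X$.
\begin{enumerate}
\item[(i)] If $\F_s$ is a factor of $X$, then \eqref{eq:lim} holds for all flag systems of complexity at most $s$ and all $\alpha\in[0,1]$.
\item[(ii)] Otherwise, for all $\alpha\in[\epsilon,1-\epsilon]$,
\[
0<\lim_{p\to\infty}m_{\Psi_{s,\epsilon}}(\alpha,\Z_p)\le\epsilon\, m_{\Psi_{s,\epsilon}}(\alpha,X).
\]
\end{enumerate}
\end{theorem}

\noindent Part (i) follows quickly from \cite{CSis} by lifting to a free nilpotent group, a device familiar from \cite{GTZ}. The substance of the theorem is in part (ii).

\begin{example}
We have $\F_2=\T_{(1)}\times\T_{(2)}$. Thus (i) contains Theorem \ref{thm:CS}, and $\Psi_{2,\epsilon}$ answers the question in \cite[Remark 2.6]{CS}. For $s\ge3$ the algebra $\mathfrak f$ is not abelian, so the one system $\Psi_{3,\epsilon}$ violates \eqref{eq:lim} on all tori, whatever their dimension and filtration. Since $\dim\F_s\to\infty$, no filtered nilmanifold satisfies \eqref{eq:lim} for all invariant systems of finite complexity.
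\end{example}

Finally, the flag hypothesis cannot be dropped. In particular, \cite[Theorem 1.5]{CS} is false in the generality in which it was stated.

\begin{theorem}\label{thm:nonflag}
There is a system $\Psi$ of complexity $2$ such that
\[
\limsup_{p\to\infty}m_\Psi(9/10,\Z_p)<\inf_X m_\Psi(9/10,X),
\]
where $X$ ranges over all filtered nilmanifolds.
\end{theorem}

In Section \ref{sec:red} we reduce Theorem \ref{thm:main} to two propositions. The first is proved in Sections \ref{sec:test}--\ref{sec:dual} and the second in Section \ref{sec:rigid}. Theorems \ref{thm:class} and \ref{thm:nonflag} are proved in Sections \ref{sec:Zp} and \ref{sec:nonflag}.

\section{A dichotomy for families of nilmanifolds}\label{sec:red}

\noindent Throughout, $X=G/\Gamma$, $Y=H/\Lambda$ and $e(\theta)=\exp(2\pi i\theta)$. A \emph{pattern} is a finite set $E\subseteq\Z^D$, identified with the invariant system $(n_0+v\cdot n)_{v\in E}$. It has complexity at most $s$ exactly when every function on $E$ is the restriction of a polynomial of degree at most $s+1$. We have
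\[
S_E(f:X)=\E\prod_{v\in E}f(P(v)),
\]
where $P:\Z^D\to X$ is a random polynomial map. When $D=1$ we usually call this map $Q$. The properties (P1)--(P4) of these maps are listed in Appendix \ref{App}.

\begin{theorem}\label{thm:dich}
Let $Y$ have degree at most $s$, let $\cC$ be a non-empty family of filtered nilmanifolds, and let $\epsilon\in(0,1/2)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] For every $\delta>0$, some $X\in\cC$ has a $\delta$-balanced map to $Y$.
\item[(b)] There is a pattern $E$ of complexity at most $s$ with $m_E(\alpha,Y)\le\epsilon\,m_E(\alpha,X)$ for all $X\in\cC$ and all $\alpha\in[\epsilon,1-\epsilon]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ models $Y$, the inequalities follow by composing continuous functions on $Y$ with balanced maps. Conversely, apply Theorem \ref{thm:dich} with $\cC=\{X\}$ and $\epsilon<\min(\alpha,1-\alpha)$. Since $m_E(\alpha,X)>0$ by (P4), the inequalities exclude (b).
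\end{proof}

\begin{defn}
A sequence of Borel maps $\phi_n:X_n\to Y$ is \emph{asymptotically balanced} if, for every pattern $E$, the tuple $(\phi_n(P(v)))_{v\in E}$ converges in law to the restriction to $E$ of a random polynomial map into $Y$.
\end{defn}

For $B\ge1$, let $\cC(B)$ be the collection of continuous functions $f:X\to[0,B]$ of mean 1, with $X\in\cC$.

\begin{proposition}\label{prop:force}
Let $Y$ have degree at most $s$, let $1\le j\le s$ satisfy $H_j=H$, and let $\epsilon\in(0,1/2)$. There is a continuous function $f_*:Y\times\T_{(j)}\to[0,1+\epsilon]$ of mean $1$ with the following property. If $\cC$ and $B$ are such that
\begin{equation}\label{eq:hyp}
\inf_{f\in\cC(B)}S_E(f)\le S_E(f_*)
\end{equation}
for every pattern $E$ of complexity at most $s$, then there is an asymptotically balanced sequence $\phi_n:X_n\to Y$ with $X_n\in\cC$.
\end{proposition}

\begin{proposition}\label{prop:rigid}
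Let $X_n$ and $Y$ have degree at most $s$, and let $\phi_n:X_n\to Y$ be asymptotically balanced. Then there are homomorphisms $\rho_n:X_n\to Y$ and elements $h_n\in H$ such that the distance between $\phi_n$ and $h_n\rho_n$ tends to $0$ in probability. Moreover, for every $\delta>0$ some $X_n$ has a $\delta$-balanced map to $Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Replacing $X$ by $X/G_{s+1}$ does not change the minimal densities of complexity at most $s$, by (P1). A $\delta$-balanced map on this factor gives one on $X$, by (P2). So we may assume that the members of $\cC$ have degree at most $s$. We may also assume that $Y$ is not a point.

Let $j$ be maximal with $H_j=H$, and take $f_*$ from Proposition \ref{prop:force}. A non-trivial character of the torus $Y/H_{j+1}$ gives a factor map $\eta:Y\to\T_{(j)}$. By the Riemann--Lebesgue lemma, $(P,n\,\eta\circ P)$ converges in law, as $n\to\infty$, to a random polynomial map into $Y\times\T_{(j)}$. The functions $\alpha f_*(y,n\eta(y))$ therefore show that $m_E(\alpha,Y)\le\alpha^{|E|}S_E(f_*)$ for $\alpha\le1-\epsilon$. With $B=1/\epsilon$ we also have $m_E(\alpha,X)\ge\alpha^{|E|}\inf_{f\in\cC(B)}S_E(f)$ for $\alpha\ge\epsilon$ and $X\in\cC$.

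If \eqref{eq:hyp} fails for some $E$, then the direct sum of sufficiently many copies of $E$ satisfies (b). Otherwise the two propositions give (a).
\end{proof}

\noindent The difficulty in Proposition \ref{prop:force} is that \eqref{eq:hyp} supplies only upper bounds, on averages of non-negative functions. We shall convert them into equalities. To do so we start from patterns whose averages are forced to equal 1, and attach a long linear equation. This perturbs the average by a very small multiple of a quantity of our choice, and the sign of the perturbation can be reversed.

Some ingredients have precedents. Gowers \cite{Gow} combined quadratic phases with an auxiliary circle coordinate to lower the count of 4-term progressions. The dominance of the largest Fourier coefficients in long equations is used in \cite{CPS}. For the Hahn--Banach theorem in additive combinatorics, see \cite{GowHB}.

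\section{A function that encodes a nilmanifold}\label{sec:test}

\noindent In Sections \ref{sec:test}--\ref{sec:dual} we fix $Y,s,j,\epsilon$ as in Proposition \ref{prop:force}, and we put $Y'=Y\times\T_{(j)}=H'/\Lambda'$.

\begin{lemma}\label{lem:points}
There are integers $a_0<\dots<a_s<a_{s+1}=0$ with the following properties.
\begin{enumerate}
\item[(i)] If $1\le i\le s+1$ and $\sum_{l<i}c_l(a_l-a_i)=0$ with integers $|c_l|\le2$, then every $c_l$ is zero.
\item[(ii)] Two elements of $\hom(\Z,Y)$ that agree at $a_0,\dots,a_s$ also agree at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $d_0=0$ and integers $d_i>2\sum_{l<i}d_l$ for $1\le i\le s+1$, and put $a_l=d_l-d_{s+1}$. A relation as in (i) forces $\sum_{l<i}c_l=0$, and hence $\sum_{l<i-1}c_l(d_l-d_{i-1})=0$. So (i) follows by induction.

Mal'cev coordinates and exponential coordinates on $H$ are related in both directions by polynomials with rational coefficients. Hence $\log\Lambda$ is contained in a lattice $\mathfrak l$ of the Lie algebra of $H$, and is a union of cosets of $q\mathfrak l$ for some integer $q\ge1$. Suppose that $Q,Q'\in\poly(\Z,H_\bullet)$ agree modulo $\Lambda$ at $d_0,\dots,d_s$. Then $w=\log(Q^{-1}Q')$ is a polynomial of degree at most $s$, with values in $\log\Lambda$ at these points. By Lagrange interpolation, $w(d)-w(0)\in q\mathfrak l$ whenever $d$ is a multiple of a certain positive integer depending only on $q,d_0,\dots,d_s$. Choosing $d_{s+1}$ to be such a multiple gives (ii).
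\end{proof}

For functions on any filtered nilmanifold, define
\begin{align*}
A(h_0,\dots,h_s)(x)&=\E\Big[\prod_{l\le s}h_l(Q(a_l))\Bigm|Q(0)=x\Big],\\
A_if(x)&=\E\Big[\prod_{l<i}f(Q(a_l))\Bigm|Q(a_i)=x\Big]\qquad(1\le i\le s+1),
\end{align*}
and write $Af=A_{s+1}f$. These operations preserve continuity, by (P3).

Fix a countable dense subset of $C(Y,\R)$ that contains 1 and is closed under negation. List its $(s+1)$-tuples as $(h_{m,0},\dots,h_{m,s})$, $m\ge0$, starting with $(-1,1,\dots,1)$. We shall shortly rescale these functions by positive constants. Put
\[
\varphi_m=A(h_{m,0},\dots,h_{m,s}).
\]
Then $\varphi_0$ is a negative constant, and \emph{the functions $\varphi_m$ separate the points of $Y$}. Indeed, by Lemma \ref{lem:points}(ii), the conditional laws of $(Q(a_l))_{l\le s}$ given two different values of $Q(0)$ have disjoint supports. They are therefore distinguished by one of the functions $h_{m,0}\otimes\dots\otimes h_{m,s}$.

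Next we choose frequencies. Let $L_0,\dots,L_s$ be the Lagrange basis polynomials for the nodes $a_0,\dots,a_s$, and let $C=2\sum_l|a_l|$. Take a large positive integer $z$ congruent to $a_0$ modulo the product of the differences of the nodes. Then the $L_l(z)$ are integers. As the polynomials $L_l$ are linearly independent, these integers satisfy no non-trivial relation with integer coefficients in $[-C,C]$. For a large integer $R$ the same is true of the whole family
\[
n_{m,l}=R^mL_l(z)\qquad(m\ge0,\ 0\le l\le s).
\]
Put $k_m=R^m=\sum_l n_{m,l}$. The numbers $0,\pm k_m,\pm n_{m,l}$ are distinct, and each is a combination of the $n_{m,l}$ with coefficients in $\{0,\pm1\}$. Define
\[
f_*(y,\theta)=1+2\sum_{m\ge0}\Big(\epsilon_m\cos(2\pi k_m\theta)+\sum_{l=0}^s h_{m,l}(y)\cos(2\pi n_{m,l}\theta)\Big).
\]
Here $\epsilon_0=\epsilon/3$. We choose the other $\epsilon_m>0$, and rescale the $h_{m,l}$, so that the supremum norms of all terms other than $1+2\epsilon_0\cos(2\pi\theta)$ add up to at most $\epsilon_0/2$. Thus $f_*$ is continuous, has mean 1, and satisfies $|f_*-1|\le\epsilon$.

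\begin{lemma}\label{lem:test}
We have $A_if_*=1$ for $1\le i\le s+1$. Moreover, if $\vartheta$ denotes the $\T_{(j)}$-component of $Q$, then
\begin{equation}\label{eq:twist}
\E\Big[e(\pm k_m\vartheta(z))\prod_{l\le s}f_*(Q(a_l))\Bigm|Q(0)=(y,\theta)\Big]=\varphi_m(y).
\end{equation}
\end{lemma}

\begin{proof}
Expand each factor $f_*$ in its Fourier series in $\theta$, and let $\nu_l$ be the frequency taken at $a_l$. Given $Q(a_i)$, the law of $Q$ is unchanged when we add to $\vartheta$ a real multiple of $x\mapsto x-a_i$. So only terms with $\sum_{l<i}\nu_l(a_l-a_i)=0$ contribute to $A_if_*$. Write the $\nu_l$ in terms of the $n_{m,l}$ and compare coefficients, as the choice of $C$ allows. Lemma \ref{lem:points}(i) then gives $\nu_l=0$ for all $l$.

By conjugation it suffices to prove \eqref{eq:twist} with the minus sign. Now a term contributes only if $\sum_l\nu_la_l=k_mz=\sum_l n_{m,l}a_l$. The same comparison gives $\nu_l=n_{m,l}$ for all $l$. For this term the phases cancel, because $\vartheta$ has degree at most $s$ and so $\sum_l n_{m,l}\vartheta(a_l)=k_m\vartheta(z)$. What remains is $\varphi_m(y)$.
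\end{proof}

\section{Patterns that isolate a Fourier coefficient}\label{sec:pattern}

\noindent We need a substitute for the phase in \eqref{eq:twist} that is defined for every $f\in\cC(B)$. We take it from the Fourier expansion of a $(j-1)$-fold multiplicative derivative of $f$. The reader may wish to consider $j=1$ first; this case suffices for Theorems \ref{thm:class} and \ref{thm:nonflag}. In the notation below, one then has $\tilde X=X$, $\Delta_b=f$ and $\gamma_\kappa=\chi^\kappa$.

Let $V=\Z^{j-1}$, and let $\omega$ range over $\{0,1\}^{j-1}\subseteq V$. For $i\ge1$ let $\tilde G_i$ consist of those elements of $\poly(V,G_\bullet)$ in whose logarithm each monomial of degree $d$ has its coefficient in $\mathfrak g_{i+d}=\log G_{i+d}$. These are connected rational normal subgroups, and they form a filtration on $\tilde G_1$. Let $\tilde X\subseteq\hom(V,X)$ be the resulting filtered nilmanifold. Evaluation at $0$ is a factor map $\pi:\tilde X\to X$. Its fibres are the orbits of $J=\ker(\tilde G_1\to G)$.

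The group $\poly(\Z^D,\tilde G_\bullet)$ is a rational normal subgroup of $\poly(\Z^D\times V,G_\bullet)$, with quotient $\poly(V,G_\bullet)/\tilde G_1$. As $\tilde G_1$ contains the constants, each coset has a representative in $\poly_0(V,G_\bullet)$. The quotient integral formula therefore gives a random $b\in\poly_0(V,G_\bullet)$ with the following property: if $\tilde P:\Z^D\to\tilde X$ is an independent random polynomial map, then
\begin{equation}\label{eq:split}
(v,w)\mapsto b(w)\,\tilde P(v)(w)
\end{equation}
is a random polynomial map $\Z^D\times V\to X$.

For $\tilde x\in\tilde X$ put $\Delta_b(\tilde x)=\prod_\omega f(b(\omega)\tilde x(\omega))$, and let $\Delta_b^\circ$ be the same product over $\omega\ne0$. Let $\xi$ range over the non-trivial characters of the torus $\tilde X/\tilde G_2$ with $\widehat{\Delta_b}(\xi)\neq0$. Write the corresponding Fourier component $\widehat{\Delta_b}(\xi)e(\xi(\cdot))$ as $r\chi$, where $r>0$ and $|\chi|=1$. For $\kappa\in\Z$ define functions on $X$ by
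\[
\gamma_\kappa=\E(\Delta_b^\circ\chi^\kappa\mid\pi),\qquad
g_\kappa(x)=\E\Big[\gamma_\kappa(Q(z))\prod_{l\le s}f(Q(a_l))\Bigm|Q(0)=x\Big].
\]
These depend on $(f,b,\xi)$. They are bounded in terms of $B$ and $s$, and $g_{-\kappa}=\overline{g_\kappa}$.

A \emph{list} is a sequence $W=((v_i,\kappa_i))_{1\le i\le t}$ with $t\ge0$, $v_i\in\Z^D$ and $\kappa_i=\pm k_{m_i}$. Repetitions are allowed. Put
\[
T_W=T_W(f,b,\xi)=\E\prod_{i}g_{\kappa_i}(P(v_i)).
\]
Let $N\ge3$ be larger than $|\sum_i\kappa_i|$ and of the same parity, and choose signs $c_1,\dots,c_N$ with $c_N=1$ and $\sum_l c_l=\sum_i\kappa_i$. Enlarge $\Z^D$ by new basis vectors $e_1,\dots,e_t$ and $u_1,\dots,u_{N-1}$, with coordinates $x_i$ and $x'_l$ respectively. Set
\[
z_i=v_i+ze_i,\qquad u_N=\sum_i\kappa_iz_i-\sum_{l<N}c_lu_l.
\]
The pattern $E(W,N)\subseteq\Z^{D+t+N-1}\times V$ consists of the points of three types:
\[
(v_i+a_le_i,0)\ \ (0\le l\le s),\qquad (z_i,\omega)\ \ (\omega\ne0),\qquad (u_l,\omega)\ \ (1\le l\le N).
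\]

\begin{lemma}\label{lem:formula}
The pattern $E(W,N)$ has complexity at most $s$, and for $f\in\cC(B)$,
\[
S_{E(W,N)}(f)=1+\E_b\sum_\xi r^N\,T_W+O_{B,s,t,N}\big(\|f-1\|_{U^j}+\|Af-1\|_2\big).
\]
\end{lemma}

\begin{proof}
Put $q_N=c_1c_2x_1'x_2'$, and $q_l=(x_l')^2-q_N$ for $l<N$. These quadratic forms vanish on $\Z^{D+t}$, and $q_l(u_{l'})=1_{l=l'}$. Let $1_\omega$ be the multilinear polynomial on $V$ that equals 1 at $\omega$ and 0 at the other vertices. To the three types of points we associate respectively the polynomials
\[
x_i\prod_{l'\le s,\ l'\ne l}(x_i-a_{l'}),\qquad x_i1_\omega,\qquad q_l1_\omega.
\]
Each has degree at most $s+1$, is non-zero at its own point, and vanishes at the other points of the same or an earlier type. This gives the complexity bound.

To compute the average we use \eqref{eq:split} and fix $b$. We must then evaluate
\[
\E\ \prod_{i=1}^t\Big(\Delta_b^\circ(\tilde P(z_i))\prod_{l\le s}f(\pi\tilde P(v_i+a_le_i))\Big)\prod_{l=1}^N\Delta_b(\tilde P(u_l)).
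\]
By (P1) with the forms $q_l$, we may replace $\Delta_b$ by its conditional expectation on $\tilde X/\tilde G_2$. The projection of $\tilde P$ to this torus is affine. Its values at $u_1,\dots,u_{N-1}$ are independent and uniform given $\tilde P|_{\Z^{D+t}}$. Since $\sum c_lu_l=\sum\kappa_iz_i$ and $\sum c_l=\sum\kappa_i$, averaging over these values turns the last product into
\[
\widehat{\Delta_b}(0)^N+\sum_\xi r^N\prod_i\chi(\tilde P(z_i))^{\kappa_i}.
\]

Consider the term indexed by $\xi$. For $g\in J$, multiplying $\tilde P$ by $g^{x_i/z}$ moves $\tilde P(z_i)$ by $g$, and changes neither $\pi\tilde P$ nor the values at the other points $z_{i'}$. As in (P1), we may therefore replace the function $\Delta_b^\circ\chi^{\kappa_i}$ at $z_i$ by $\gamma_{\kappa_i}\circ\pi$. Everything now depends only on the random polynomial map $\pi\tilde P$ into $X$, and by (P3) the term equals $r^NT_W$.

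In the same way the trivial character contributes $\widehat{\Delta_b}(0)^N\,\E\prod_i g_0(P(v_i))$. For real functions $f_\omega$, formula \eqref{eq:split} with $D=1$ and the Gowers--Cauchy--Schwarz inequality give
\[
\E_b\Big(\int_{\tilde X}\prod_\omega f_\omega(b(\omega)\tilde x(\omega))\,d\tilde x\Big)^2\le\prod_\omega\|f_\omega\|_{U^j}^2.
\]
By telescoping, every bounded real function $h$ on $X$ satisfies
\[
\E_b\Big|\int h\gamma_0-\int h\Big|=O_{B,s}\big(\|h\|_\infty\|f-1\|_{U^j}\big).
\]
Taking $h=f$ compares $\widehat{\Delta_b}(0)$ with 1. Taking
\[
h(x')=\E\Big[\prod_{l\le s}f(Q(a_l))\Bigm|Q(0)=x,\ Q(z)=x'\Big]
\]
compares $g_0(x)$ with $Af(x)$, since $Q(0)$ and $Q(z)$ are independent. So after averaging over $b$, the trivial character contributes 1 up to the stated error.
\end{proof}

Put $r_*=\epsilon_0^{2^{j-1}}$ and $\iota_m=\epsilon_m^{2^{j-1}-1}\varphi_m$, and let $T_W^*=\E\prod_i\iota_{m_i}(P(v_i))$, where $P$ maps into $Y$.

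\begin{lemma}\label{lem:witness}
For $f=f_*$ and every $b$, two characters $\xi$ have $r=r_*$ and all others have $r\le r_*/2$. For those two, $g_{\pm k_m}(y,\theta)=\iota_m(y)$. Consequently,
\[
S_{E(W,N)}(f_*)=1+2r_*^N\big(T_W^*+o(1)\big)\qquad\text{as }N\to\infty.
\]
\end{lemma}

\begin{proof}
Since $H'_j=H'$, the group $\tilde H'_1$ contains $h^q$ for all $h\in H'$ and all polynomials $q$ of degree at most $j-1$. Hence the points $y_\omega=b(\omega)\tilde x(\omega)$ are independent and uniform in $Y'$.

The group $\tilde H'_2$ acts on $(y_\omega)_\omega$ through the elements $h^q$ with $h\in H'_{j+1}$ and $q$ multilinear, and those with $h\in H'$ and $\deg q\le j-2$. The former move the vertices separately. Thus the conditional expectation of $\Delta_b$ on $\tilde Y'/\tilde H'_2$ is
\[
\sum_\eta\ \prod_\omega\widehat{f_*}\big((-1)^{|\omega|}\eta\big)\ e\Big(\sum_\omega(-1)^{|\omega|}\eta(y_\omega)\Big),
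\]
where $\eta$ ranges over the characters of the torus $Y'/H'_{j+1}$. We have $\widehat{f_*}(\pm\theta)=\epsilon_0$, and $|\widehat{f_*}(\eta)|\le\epsilon_0/2$ for all other $\eta\ne0$. This proves the first claim, with $\chi=e(\pm\sum_\omega(-1)^{|\omega|}\theta(y_\omega))$.

By independence, for $\kappa=\pm k_m$ the function $\gamma_\kappa$ is $\epsilon_m^{2^{j-1}-1}e(k_m\theta)$ or its conjugate. So \eqref{eq:twist} gives the second claim. Finally, the vertices of a random $j$-cube in $Y'$ are independent, so $\|f_*-1\|_{U^j}=0$. Also $Af_*=1$. The last claim now follows from Lemma \ref{lem:formula} and Bessel's inequality.
\end{proof}

\section{From inequalities to equidistribution}\label{sec:dual}

\begin{proof}[Proof of Proposition \ref{prop:force}]
Assume \eqref{eq:hyp}. In this proof all patterns have complexity at most $s$.

\smallskip
\emph{Step 1: duality.} Let $\Omega$ be the closure of the set of points $(r,(T_W)_W)$ that arise from triples $(f,b,\xi)$ with $f\in\cC(B)$. It is a compact metrizable space in the product topology. To $f$ we attach the measure
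\[
\sigma_f=\E_b\sum_\xi r^2\,\delta_{(r,(T_W)_W)}
\]
on $\Omega$, which has mass at most $B^{2^j}$. Let $K$ be the closure of the set of pairs $((S_E(f))_E,\sigma_f)$, where measures carry the weak topology. Then $K$ is compact and metrizable. We denote its coordinates by $S_E$ and $\sigma$. By (P4), each $\log S_E$ is continuous on $K$.

Apply \eqref{eq:hyp} to direct sums of patterns. It shows that no combination of the functions $\log S_E-\log S_E(f_*)$ with non-negative integer coefficients is positive everywhere on $K$. By scaling and approximation the same holds for non-negative real coefficients. The Hahn--Banach theorem separates this cone from the open cone of positive functions in $C(K)$. We obtain a probability measure $\nu$ on $K$ such that
\begin{equation}\label{eq:dual}
\int\log S_E\,d\nu\le\log S_E(f_*)\qquad\text{for all }E.
\end{equation}

\emph{Step 2: the error terms vanish.} If $S_E\ge1$ almost surely and $S_E(f_*)=1$, then \eqref{eq:dual} forces $S_E=1$ almost surely. This applies to the cube $\{0,1\}^j$. Put $q=2^j$. Expanding the left side below and applying the Gowers--Cauchy--Schwarz inequality gives the Hanner-type inequality (cf.\ \cite{Hatami})
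\[
\|f+1\|_{U^j}^q+\|f-1\|_{U^j}^q\le(\|f\|_{U^j}+1)^q+(\|f\|_{U^j}-1)^q.
\]
Since $\|f+1\|_{U^j}\ge2$, we see that $\|f\|_{U^j}\to1$ implies $\|f-1\|_{U^j}\to0$.

Next, for $1\le i\le s+1$, let $E_i=\{a_l:l<i\}$ and $E_i'=\{(a_l-a_i,0),(0,a_l-a_i):l<i\}$. Both have complexity at most $s$. By (P3),
\[
S_{E_i}(f)=\int A_if,\qquad S_{E_i'}(f)=\int(A_if)^2,
\]
and $S_{E_{i+1}}(f)=\int fA_if$ for $i\le s$. We have $S_{E_1}=1$. Suppose that $S_{E_i}=1$ almost surely. Then $S_{E_i'}\ge1$ almost surely, while $S_{E_i'}(f_*)=1$ by Lemma \ref{lem:test}. So $S_{E_i'}=1$ almost surely. For almost every point of $K$, it follows that $\|A_if-1\|_2\to0$ along every sequence converging to that point. If $i\le s$, this gives $S_{E_{i+1}}=1$ almost surely. By induction we reach $\|Af-1\|_2\to0$. Lemma \ref{lem:formula} now yields, almost surely,
\begin{equation}\label{eq:exact}
S_{E(W,N)}=1+\int_\Omega r^{N-2}T_W\,d\sigma\qquad\text{for all }W,N.
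\end{equation}

\emph{Step 3: linearization.} By \eqref{eq:dual}, \eqref{eq:exact} and Lemma \ref{lem:witness},
\begin{equation}\label{eq:lin}
\int_K\frac1{2r_*^N}\log\Big(1+\int_\Omega r^{N-2}T_W\,d\sigma\Big)\,d\nu\le T_W^*+o(1)\qquad(N\to\infty).
\end{equation}
First let $W$ be empty, so that $T_W=1$. The integrand is then non-negative. As $r_*<1$, it tends to infinity whenever $\sigma(\{r>r_*\})>0$. By Fatou's lemma, $\sigma$ is almost surely carried by $\{r\le r_*\}$. For every $W$ the integrand in \eqref{eq:lin} is therefore bounded uniformly for large $N$, and dominated convergence gives
\begin{equation}\label{eq:tau}
\int T_W\,d\tau\le T_W^*,\qquad\text{where }\ \tau=\frac1{2r_*^2}\int_K\sigma|_{\{r=r_*\}}\,d\nu.
\end{equation}
The left side is real, being a limit of real numbers.

\smallskip
\emph{Step 4: reversing the inequalities.} Averaging $T_W$ over the signs of the $\kappa_i$ gives a continuous real function on $\Omega$, which extends
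\[
M=\E\prod_i\re g_{k_{m_i}}(P(v_i)).
\]
Call these functions \emph{moments}, and put $M^*=T_W^*$. By \eqref{eq:tau}, $\int M\,d\tau\le M^*$ for every moment. The constant 1 is a moment. The product of two moments is a moment, with $(MM')^*=M^*M'^*$: place the two lists in independent subspaces, as in (P2).

The moment $M_0=\int\re g_{k_0}$ has $M_0^*=-\beta$ with $\beta>0$, because $\varphi_0$ is negative. The polynomial $(M_0+\beta)^2$ in $M_0$ has positive coefficients, so
\[
\int(M_0+\beta)^2\,d\tau\le(M_0^*+\beta)^2=0.
\]
Hence $M_0=-\beta$ almost everywhere. The inequality for the moment $M_0M$ now reads $\int M\,d\tau\ge M^*$. Thus $\int M\,d\tau=M^*$ for every moment. In particular $\tau$ is a probability measure and $\int(M-M^*)^2d\tau=0$. So $M=M^*$ on the support of $\tau$, for every $M$.

\smallskip
\emph{Step 5: the maps.} Take any point in the support of $\tau$. It is the limit of the points given by some triples $(f_n,b_n,\xi_n)$, with $f_n$ defined on $X_n\in\cC$. Let $\mathbf g_n=(\re g_{k_m})_{m\ge0}$ be the map on $X_n$ obtained from the $n$-th triple, and let $\iota=(\iota_m)_{m\ge0}$. These maps take values in a fixed compact cube in $\R^\N$, and $\iota$ is a topological embedding of $Y$. All joint moments converge. Hence, on any finite subset of $\Z^D$, the map $\mathbf g_n\circ P$ converges in law to the composition of $\iota$ with a random polynomial map into $Y$.

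Let $\Pi$ be a Borel map from the cube to $Y$ that selects a nearest point of $\iota(Y)$. Then $\Pi\circ\iota$ is the identity, and $\Pi$ is continuous at every point of $\iota(Y)$. Therefore $\phi_n=\Pi\circ\mathbf g_n$ is asymptotically balanced. We note for later use that $\mathbf g_n-\iota\circ\phi_n\to0$ in probability.
\end{proof}

\section{From measurable maps to balanced homomorphisms}\label{sec:rigid}

\noindent We first extend \cite[Lemma 2.4]{CS} from tori to nilmanifolds.

\begin{lemma}\label{lem:affine}
Every continuous map $\phi:X\to Y$ that takes cubes to cubes has the form $h\rho$, with $h\in H$ and $\rho$ a homomorphism. We may take $h$ in a compact set depending only on $Y$.
\end{lemma}

\begin{proof}
Lift $\phi$ to a continuous map $g:G\to H$, with $h=g(1)$ in a fixed bounded fundamental domain. For $\gamma\in\Gamma$, the element $\rho(\gamma)=g(x)^{-1}g(x\gamma)$ lies in $\Lambda$, so it does not depend on $x$. Then $\rho:\Gamma\to\Lambda$ is a homomorphism. By Mal'cev's rigidity theorem it extends to a continuous homomorphism $G\to H$. The map $x\mapsto g(x)\rho(x)^{-1}$ is $\Gamma$-periodic, hence bounded.

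The group of $n$-cubes of $G$ is connected, and $g$ maps it into a countable union of cosets of the closed group of $n$-cubes of $H$. The image therefore lies in a single coset, which is the trivial one because it contains a constant cube. So $g$ preserves cubes, and is thus polynomial \cite[Theorem B.3]{GTZ}. For each $x$, the polynomial sequence $n\mapsto g(x^n)\rho(x)^{-n}$ is bounded, hence constant. This gives $g=h\rho$. Finally, for $x\in G_i$ we have $\rho(x)=g(1)^{-1}g(x)\in H_i$, by polynomiality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Asymptotic balance for the pattern $\{0,1\}^{s+1}$ allows us to apply Theorem \ref{thm:stab}. Together with Lemma \ref{lem:affine}, this gives the first assertion, with $h_n$ bounded. The limiting laws are invariant under $H$, so $(\rho_n)$ is also asymptotically balanced.

The definition of a $\delta$-balanced map also involves non-invariant systems. To deal with these we conjugate $\rho_n$. Fix $D\ge1/\delta$. For $\lambda\in\Lambda$, let $\mu_{n,\lambda}$ be the image of Haar measure on $\hom_0(\Z^D,X_n)$ under $\lambda\rho_n\lambda^{-1}$. Choose an almost everywhere continuous section $u:Y\to H$, and define
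\[
\Theta:\hom(\Z^D,Y)\to\hom_0(\Z^D,Y),\qquad \Theta(P)=u(P(0))^{-1}P.
\]
This map is almost everywhere continuous and preserves Haar measure. So the law of $\Theta(\rho_nP)$ tends to Haar measure. Write $P=xP_0$ as in (P3), and put $\lambda=u(\rho_n(x)\Lambda)^{-1}\rho_n(x)\in\Lambda$. Then $\Theta(\rho_nP)=\lambda\rho_n(P_0)\lambda^{-1}\Lambda$. Hence its law is the average of $\mu_{n,\lambda}$ over this random $\lambda$.

Let $\eta$ be a non-trivial horizontal character of $\hom_0(\Z^D,Y)$. The integral $\int e(\eta)\,d\mu_{n,\lambda}$ is 1 if $\eta$ vanishes on the image of $\lambda\rho_n\lambda^{-1}$, and 0 otherwise. Its average tends to 0. So for any finite set of such characters and all large $n$, there is $\lambda$ such that none of them vanishes on this image. Lemma \ref{lem:equi} completes the proof.
\end{proof}

\section{The continuous models for cyclic groups of prime order}\label{sec:Zp}

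\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) We claim that $\F_s$ models every $Y$ of degree at most $s$. Take finitely many non-trivial horizontal characters of $\hom_0(\Z^D,Y)$. The Lie algebra of $\poly_0(\Z^D,H_\bullet)$ is spanned by the elements $qy$, where $q$ is a monomial of degree $i\in\{1,\dots,s\}$ and $y\in\log H_i$. So for each of our characters $\eta$ there are $i$ and $q$ for which the linear functional $y\mapsto\eta(\exp(qy))$ on $\log H_i$ is non-zero. Choose $y_i\in\log(\Lambda\cap H_i)$ outside the finitely many hyperplanes that arise. The assignment $x_i\mapsto y_i$ defines a homomorphism $\F_s\to Y$, and none of the characters vanishes on the image of $\poly_0(\Z^D,(\exp\mathfrak f)_\bullet)$. The claim follows from Lemma \ref{lem:equi}.

By Theorem \ref{thm:Zp}, the limit in \eqref{eq:lim} therefore equals $m_\Psi(\alpha,\F_s)$, and is at most $m_\Psi(\alpha,X)$. If $\F_s$ is a factor of $X$, then $m_\Psi(\alpha,X)\le m_\Psi(\alpha,\F_s)$ by (P2).

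(ii) Apply Theorem \ref{thm:dich} with $Y=\F_s$ and with $\cC$ the family of all $X$ that do not have $\F_s$ as a factor. By (i) and (P4) it suffices to exclude alternative (a). If (a) holds, Lemma \ref{lem:affine} gives asymptotically balanced homomorphisms $\rho_n:X_n\to\F_s$ with $X_n\in\cC$.

The coefficient of $x_i$ defines a factor map $\theta_i:\F_s\to\T_{(i)}$. The $i$-th difference of a random polynomial sequence in $\T_{(i)}$ is uniform. Fix a large $n$, and write $X_n=G/\Gamma$ and $\rho=\rho_n$. Then $\theta_i\rho$ cannot vanish on $G_i$, as otherwise the $i$-th difference of $\theta_i\rho Q$ would be zero. Consequently the graded subalgebra
\[
\bigoplus_{i=1}^s\big(\log\rho(G_i)+\mathfrak f_{i+1}\big)/\mathfrak f_{i+1}\ \subseteq\ \bigoplus_{i=1}^s\mathfrak f_i/\mathfrak f_{i+1}\cong\mathfrak f
\]
maps onto $\mathfrak f/[\mathfrak f,\mathfrak f]$. Since $\mathfrak f$ is nilpotent, this subalgebra is all of $\mathfrak f$. By downward induction $\log\rho(G_i)=\mathfrak f_i$ for all $i$, which contradicts $X_n\in\cC$.
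\end{proof}

\section{Systems without the flag property -- a counterexample}\label{sec:nonflag}

\noindent The obstruction is that $n^2/p$ is an even function of $n$, whereas in the Leibman nilmanifold of $(n,-n)$ on $\T_{(2)}$ the two coordinates are independent. A discrepancy of this kind underlies the counterexamples to the counting lemma in \cite{GTarith,Altman}. We show that it affects the minimal densities.

\begin{proof}[Proof of Theorem \ref{thm:nonflag}]
Use the constructions above with $s=2$, $j=1$, $Y=\T_{(2)}$, $\epsilon=1/9$ and $B=10/9$. Let $\cC$ consist of all filtered nilmanifolds of degree at most 2. By (P1), these suffice for the infimum in the theorem. Choose $m,m'$ such that $\iota_m$ is not constant and $\iota_{m'}=-c\,\iota_m$ with $c>0$.

For each of the four lists $W=((1,\pm k_m),(-1,\pm k_{m'}))$, let $\Phi(W,N)$ be the system $(v\cdot n)_{v\in E(W,N)}$. Every function on $E(W,N)$ is the restriction of a homogeneous cubic. Indeed, in the proof of Lemma \ref{lem:formula} we can multiply $q_l$ by a coordinate that is non-zero at $u_l$, and homogenize the polynomials of the first type using the first coordinate. So $\Phi(W,N)$ has complexity at most 2.

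Its average on $X$ is $\E\prod_{v\in E(W,N)}f(P(v))$, where now $P$ is random in $\hom_0$. The multipliers used in Lemma \ref{lem:formula} and (P3) are trivial at $0$, so the same proof gives
\begin{equation}\label{eq:Phi}
S_{\Phi(W,N)}(f)=\E\,Af(P(1))\,Af(P(-1))+\sum_\xi r^NT'_W,
\end{equation}
where $T'_W=\E\,g_{\kappa_1}(P(1))\,g_{\kappa_2}(P(-1))$. For $f\in\cC(B)$, the first term is the mean of a product of six values of $f$, so it is at least $B^6(1-6/10)$. Since $\sum r^2\le\|f-1\|_2^2\le1/9$, the second is at most $B^6/27$ in modulus. These averages are thus bounded away from zero.

On $\Z_p$, put $f_p(n)=f_*(n^2/p,n/p)$. Approximation by trigonometric polynomials and the bound for Gauss sums show that, for every system $\Psi$,
\[
S_\Psi(f_p:\Z_p)\longrightarrow S^\circ_\Psi:=\E\prod_i f_*(P^\circ(\psi_i)).
\]
Here $\psi_i$ is identified with its coefficient vector, and $P^\circ=(q,\ell)$, where $q$ is a quadratic form and $\ell$ a linear form, with independent uniform coefficients in $\T$. For a pattern $E$ we have $S_E^\circ=S_E(f_*)$, since $v\mapsto P^\circ(1,v)$ is a random polynomial map into $Y'$.

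Formula \eqref{eq:Phi} also holds for $P^\circ$. Indeed, its law is unchanged by adding multiples of the $q_l$ to $q$, or linear forms to $\ell$. Moreover, given $P^\circ(\pm1)=(y,\pm\theta)$, its restrictions to the lines $v_i+\Z e_i$ have the conditional law described in (P3). Lemma \ref{lem:witness} therefore gives
\[
S^\circ_{\Phi(W,N)}=1+2r_*^N\Big(\int\iota_m\iota_{m'}+o(1)\Big).
\]

It suffices to find a direct sum $\Psi$, of systems $\Phi(W,N)$ and patterns of complexity at most 2, with $\inf_{f\in\cC(B)}S_\Psi(f)>S_\Psi^\circ$. The functions $\frac9{10}f_p$ then give the required inequality. By Theorem \ref{thm:Zp} such a system is not a flag system, so its complexity is exactly 2.

Suppose that there is no such $\Psi$. Repeat Section \ref{sec:dual}, with the $T_W'$ as extra coordinates on $\Omega$ and the $S_{\Phi(W,N)}$ as extra coordinates on $K$. All the conclusions there still hold. In addition, Steps 2 and 3 apply to \eqref{eq:Phi}. They show that the average $M'$ of the four functions $T'_W$ satisfies
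\begin{equation}\label{eq:contra}
\int M'\,d\tau\le\int\iota_m\iota_{m'}=-c\int\iota_m^2.
\end{equation}
By Step 5 and Proposition \ref{prop:rigid}, at each point of the support of $\tau$ we have
\[
M'=\lim_{n\to\infty}\E\ \iota_m\big(h_n+\rho_nP(1)\big)\ \iota_{m'}\big(h_n+\rho_nP(-1)\big),
\]
for some asymptotically balanced homomorphisms $\rho_n:X_n\to\T_{(2)}$. As in Section \ref{sec:Zp}, for large $n$ the map $\rho_n$ is non-trivial on $G_2$. The multipliers $g^{x(x\pm1)/2}$ with $g\in G_2$ move $P(1)$ and $P(-1)$ separately. So $\rho_nP(1)$ and $\rho_nP(-1)$ are independent and uniform. Thus $M'=-c(\int\iota_m)^2$ on the support of $\tau$. Since $\iota_m$ is not constant, this contradicts \eqref{eq:contra}.
\end{proof}

\section{Final remarks}

\noindent The separating systems are direct sums of patterns from an explicit list: a cube, the $E_i'$, and the $E(W,N)$. The summands and their multiplicities are found by compactness, so we obtain no bound on the size of $\Psi_{s,\epsilon}$. The method also needs the freedom to choose the system. It does not decide whether the circle gives the correct limit for 4-term progressions themselves \cite[Question 2.7]{CS}.

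\appendix
\section{Background notions and results}\label{App}

\noindent As in \cite{CS}, a filtered nilmanifold $G/\Gamma$ has $G$ connected and simply connected, with a filtration $G=G_0=G_1\supseteq G_2\supseteq\cdots$ of finite degree by connected rational subgroups. The group $\poly(\Z^D,G_\bullet)$ consists of the maps whose logarithm is a polynomial in which each monomial of degree $i$ has its coefficient in $\log G_i$. Its $\Gamma$-valued elements form a lattice. We denote the quotient nilmanifold by $\hom(\Z^D,X)$, and regard its points as maps $\Z^D\to X$. A \emph{random polynomial map} is a Haar-random point of it. The subscript in $\poly_0$ and $\hom_0$ indicates the maps that are trivial at $0$.

The Leibman nilmanifold $X^\Psi$, with its measure, is the image of $\hom_0(\Z^D,X)$ under evaluation at the coefficient vectors of the forms; see \cite[proof of Proposition A.3]{CS}. Each coordinate is uniform. Hence $S_\Psi$ is $t$-Lipschitz for the $L^1$ norm on $[0,1]$-valued functions. It follows that $m_\Psi$ is $t$-Lipschitz in $\alpha$ and can be computed with continuous functions. A map $X\to Y$ induced by a continuous polynomial map $G\to H$ that fixes the identity is \emph{$\delta$-balanced} if the following holds for every $\Psi$ whose $D$, $t$ and coefficients are bounded by $1/\delta$: the image of the measure of $X^\Psi$ is within $\delta$ of the measure of $Y^\Psi$, when tested on functions of Lipschitz norm 1. We say that $X$ \emph{models} $Y$ if such maps exist for all $\delta>0$ \cite[Definitions 2.11 and 2.13]{CS}.

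We use the following properties of a random polynomial map $P$.

\smallskip
\noindent\textbf{(P1)} The law of $P$ is invariant under left multiplication by $\poly(\Z^D,G_\bullet)$, and in particular by $g^q$, where $g\in G_i$ and $q$ is a real polynomial of degree at most $i$. Suppose that $q(v)=1$ and that $q$ vanishes at the other points occurring in an average. The conditional expectation of the other factors, given $P(v)$, is then $G_i$-invariant. So the function at $v$ may be replaced by its conditional expectation on $X/G_i$. The same holds on $\hom_0$ if $q(0)=0$.

\smallskip
\noindent\textbf{(P2)} A surjective homomorphism that takes lattice into lattice preserves Haar measure. So the composition of $P$ with a factor map, or with an injective affine map $\Z^{D'}\to\Z^D$, is again a random polynomial map. Factor maps likewise preserve the measure on $\hom_0$. For the same reason, the restrictions of $P$ to $\Z^D\times\{0\}\times\{0\}$ and $\{0\}\times\Z^{D'}\times\{1\}$ are independent. Placing two patterns in these subspaces gives their \emph{direct sum}. In general, the direct sum of two systems is their union in disjoint sets of variables. Averages multiply under direct sums, and complexity at most $s$ is preserved.

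\smallskip
\noindent\textbf{(P3)} We may write $P=xP_0$, with $x$ uniform in a fundamental domain for $\Gamma$ and $P_0$ an independent random point of $\hom_0(\Z^D,X)$. This describes the conditional law of $P$ given $P(0)=x\Gamma$. Now let $v_i\in\Z^D$, and let $e_i$ be new basis vectors with coordinates $x_i$. Given $P|_{\Z^D}$, the sequences $n\mapsto P(v_i+ne_i)$ are independent, and each has the law of $Q$ given $Q(0)=P(v_i)$. Indeed, multiplication by $\prod_iQ_i(x_i)$, with $Q_i\in\poly_0(\Z,G_\bullet)$, fixes $P|_{\Z^D}$ and acts transitively on the possible tuples of sequences.

\smallskip
\noindent\textbf{(P4)} If $f:X\to[0,B]$ has mean 1, then $S_E(f)\ge c(E,B)>0$ for every pattern $E$. Indeed, with probability at least $1/(4B)$, the set $\{v:f(P(v))\ge1/2\}$ has density at least $1/(4B)$ in a given box. If the box is large in terms of $E$ and $B$, this set then contains a homothetic copy of $E$, by the multidimensional Szemer\'edi theorem \cite{FK}. The box has finitely many such copies, and by (P2) the law of $P$ is the same on each.

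\smallskip
The \emph{$n$-cubes} of $X$ are the restrictions of the elements of $\hom(\Z^n,X)$ to $\{0,1\}^n$. For real $f$ we have $\|f\|_{U^n}^{2^n}=S_{\{0,1\}^n}(f)$. For these seminorms and the Gowers--Cauchy--Schwarz inequality, see \cite{HK,CSreg}.

The next result combines \cite[Theorems 4.1 and 5.1, Proposition 6.1]{CSis}; compare \cite[Proposition 4.2 and Theorem A.8]{CS}. We state it only for flag systems, where the underlying counting lemma \cite{GTarith} is valid.

\begin{theorem}[Candela--Sisask]\label{thm:Zp}
Let $\Psi$ be a flag system of complexity at most $s$, and let $\delta>0$. Call two $[0,1]$-valued functions close if their means and their $\Psi$-averages differ by at most $\delta$. For large $p$, every such function on $\Z_p$ is close to a continuous one on a filtered nilmanifold of degree at most $s$. Conversely, each continuous $[0,1]$-valued function on a filtered nilmanifold is close to one on $\Z_p$, for all large $p$. In particular $\lim_p m_\Psi(\alpha,\Z_p)=\inf_Y m_\Psi(\alpha,Y)$, whether $Y$ ranges over all filtered nilmanifolds or over those of degree at most $s$.
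\end{theorem}

We also need the case of nilmanifolds in the stability theorem \cite[Theorem 4.2]{CSreg}.

\begin{theorem}[Candela--Szegedy]\label{thm:stab}
Let $Y$ have degree at most $s$ and a compatible metric $d$. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $X$ have degree at most $s$, and let $\phi:X\to Y$ be Borel. Suppose that, with probability at least $1-\delta$, the image of a random $(s+1)$-cube is within $\delta$ of a cube of $Y$ at every vertex. Then there is a continuous map $\phi':X\to Y$, taking cubes to cubes, with $\int_X d(\phi,\phi')\le\epsilon$.
\end{theorem}

Finally, a \emph{horizontal character} of a nilmanifold is a continuous homomorphism from its group to $\R$ that is integral on the lattice.

\begin{lemma}\label{lem:equi}
Given $Y$, $\delta>0$ and $D\ge1/\delta$, there is a finite set of non-trivial horizontal characters of $\hom_0(\Z^D,Y)$ with the following property. A homomorphism $\rho:X\to Y$ is $\delta$-balanced provided none of them vanishes on the image of $\poly_0(\Z^D,G_\bullet)$.
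\end{lemma}

\begin{proof}
For some $\delta'>0$, it suffices that the image of Haar measure on $\hom_0(\Z^D,X)$ be $\delta'$-equidistributed in $\hom_0(\Z^D,Y)$. By the theorem of Green and Tao \cite[Theorem 2.9]{GTOrb}, there is a finite set of non-trivial horizontal characters such that, if an orbit segment $(h^n)_{n\le L}$ is not $\delta'$-equidistributed, then $\|\eta(h)\|_{\R/\Z}=O_{Y,D,\delta'}(1/L)$ for some $\eta$ in the set. Choose $g\in\poly_0(\Z^D,G_\bullet)$ whose powers equidistribute in $\hom_0(\Z^D,X)$, take $h=\rho\circ g$, and let $L\to\infty$. If the image measure is not $\delta'$-equidistributed, we obtain $\eta(h)\in\Z$ for some $\eta$ in the set. Then $e(\eta\circ\rho)=1$ on a dense orbit, so $\eta\circ\rho=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Altman} D. Altman, \emph{A non-flag arithmetic regularity lemma and counting lemma}, arXiv:2209.14083.
\bibitem{CSis} P. Candela, O. Sisask, \emph{Convergence results for systems of linear forms on cyclic groups, and periodic nilsequences}, SIAM J. Discrete Math. \textbf{28} (2014), 786--810.
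\bibitem{CS} P. Candela, B. Szegedy, \emph{A continuous model for systems of complexity 2 on simple abelian groups}, arXiv:1509.04485.
\bibitem{CSreg} P. Candela, B. Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, J. Reine Angew. Math. \textbf{789} (2022), 1--42; arXiv:1902.01098.
\bibitem{CPS} O. Chervak, O. Pikhurko, K. Staden, \emph{Minimum number of additive tuples in groups of prime order}, arXiv:1710.01936.
\bibitem{Croot} E. Croot, \emph{The minimal number of three-term arithmetic progressions modulo a prime converges to a limit}, Canad. Math. Bull. \textbf{51} (2008), 47--56.
\bibitem{FK} H. Furstenberg, Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Anal. Math. \textbf{34} (1978), 275--291.
\bibitem{GowHB} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, arXiv:0811.3103.
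\bibitem{Gow} W. T. Gowers, \emph{A uniform set with fewer than expected arithmetic progressions of length 4}, Acta Math. Hungar. \textbf{161} (2020), 756--767.
\bibitem{GTarith} B. Green, T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, An irregular mind, Bolyai Soc. Math. Stud. 21 (2010), 261--334; corrected version, arXiv:1002.2028v3 (2020).
\bibitem{GTOrb} B. Green, T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.
\bibitem{GTZ} B. Green, T. Tao, T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.
\bibitem{Hatami} H. Hatami, \emph{On generalizations of Gowers norms and their geometry}, preprint (2009).
\bibitem{HK} B. Host, B. Kra, \emph{Nilpotent structures in ergodic theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.
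\bibitem{Sisask} O. Sisask, \emph{Combinatorial properties of large subsets of abelian groups}, Ph.D. thesis, University of Bristol, 2009.
\end{thebibliography}
\end{document}
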